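\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\vol}{\mathrm{vol}}
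\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dv}{\operatorname{div}}

\title{On the splitting problem for generalized Kupka foliations in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Calvo-Andrade, Cerveau, Giraldo and Lins Neto asked whether every generalized Kupka foliation in $\PP^3$ has split tangent sheaf. Our main result is that the answer is no. We construct generalized Kupka foliations of degree four, with reduced singular scheme, whose tangent sheaf is a twisted null-correlation bundle. Their Kupka scheme is not arithmetically Cohen--Macaulay, and they are dense in a new irreducible component of the space of foliations. In the opposite direction, we prove that the answer is yes when all the transversal types are hyperbolic, and we classify those foliations. As a consequence, a line is the only reduced irreducible curve which is the singular scheme of a generalized Kupka foliation.
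\end{abstract}

\section{Introduction}

A codimension one foliation of degree $e-2$ in $\PP^3$ is given by a section $\omega\in H^0(\Omega^1_{\PP^3}(e))$ which satisfies $\omega\wedge d\omega=0$ and whose zero scheme $\sing(\omega)$ has codimension at least two. We write $\FF(\PP^3,e)\subset\PP(H^0(\Omega^1_{\PP^3}(e)))$ for the variety of these foliations. The \emph{tangent sheaf} $T_\omega$ and the ideal sheaf $\JJ$ of $\sing(\omega)$ are tied together by the exact sequence
\begin{equation}\label{seq}
0\rightarrow T_\omega\rightarrow T_{\PP^3}\stackrel{\omega}{\rightarrow}\JJ(e)\rightarrow 0 .
\end{equation}

Let $p\in\sing(\omega)$ and let $\varpi$ be a 1-form representing $\omega$ near $p$. The point $p$ is a \emph{Kupka point} if $d\varpi(p)\neq0$. Following \cite{CCGL}, we say that $\omega$ is a \emph{generalized Kupka} (GK) foliation if every singular point is either a Kupka point or an isolated zero of $d\varpi$. This condition is open in $\FF(\PP^3,e)$, which makes it a natural tool for finding irreducible components.

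\subsection{Foliations with locally free tangent sheaf}

The tangent sheaf of a GK foliation is locally free. It is a sum of line bundles for the components constructed in \cite{CCGL}, and also for the GK components studied later in \cite{CP,dC,CLP}. The following is \cite[Problem 2]{CCGL}.

\begin{problem}\label{P1}
Does the tangent sheaf of every GK foliation in $\PP^3$ split?
\end{problem}

By \cite{GP}, this amounts to asking whether the curve $\sing(\omega)$ is arithmetically Cohen--Macaulay (aCM). Calvo-Andrade, Molinuevo and Quallbrunn \cite{CMQ} stated a positive answer in the case where the singular scheme is reduced. They derive it from the assertion that the ideal of first order unfoldings of any foliation in $\PP^3$ is aCM.

The closest earlier result on the negative side is due to Faenzi, Jardim and Vall\`es \cite{FJV}. They found pencils of surfaces whose tangent sheaf is a twisted null-correlation bundle, so local freeness alone does not force splitting. Their foliations are not GK. Indeed, both generators of each pencil are singular along a common line, so $d\omega$ vanishes on that line and $\sing(\omega)$ is not reduced. Thus they decide neither Problem \ref{P1} nor the statement of \cite{CMQ}.

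\subsection{Curves as singular sets}

Cerveau \cite{Ce1} raised several questions on the curves that occur as singular sets. The one on connectedness is the subject of \cite{CCJS}. We will be concerned with the next one.

\begin{problem}\label{P2}
Which irreducible curves in $\PP^3$ are equal to $\sing(\omega)$ for some foliation $\omega$?
\end{problem}

As in \cite{CMQ}, we read this as an equality of schemes with a reduced curve. Smooth curves are treated in \cite{CCJ,CCJS}, where only lines are found to occur.

\subsection{Statement of the results}

We regard $\PP^3$ as the space of binary cubics. The cubes form a twisted cubic $C$, and a binary quartic $W$ determines four points of $C$. We call $W$ \emph{admissible} if these points are distinct and not equianharmonic. Our main result is the following.

\begin{maintheorem}\label{A}
To each admissible quartic $W$ there corresponds a GK foliation $\omega_W\in\FF(\PP^3,6)$ with the following properties.
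\begin{enumerate}
\item[i)] $T_{\omega_W}(1)$ is a null-correlation bundle. In particular $T_{\omega_W}$ is stable and does not split.
\item[ii)] $\sing(\omega_W)$ is a reduced curve of degree $16$. It is the union of $C$, its tangent lines $T_1,\dots,T_4$ at the points given by $W$, the two lines $L_+,L_-$ which meet all the $T_i$, and an irreducible curve $\Gamma$ of degree $7$.
\end{enumerate}
\end{maintheorem}

This solves Problem \ref{P1} in the negative. It also contradicts the statements of \cite{CMQ} mentioned above; Remark \ref{gap} explains exactly which ones. The phenomenon cannot be removed by a deformation:

\begin{maintheorem}\label{B}
The closure of the set $\WW$ of foliations projectively equivalent to some $\omega_W$ is an irreducible component of $\FF(\PP^3,6)$, of dimension $16$.
\end{maintheorem}

We know of no earlier component in the literature whose general member has a locally free tangent sheaf that does not split.

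Along each singular curve of $\omega_W$ the ratio of the transversal eigenvalues is rational. When all these ratios are non-real, we say that the transversal types are \emph{hyperbolic}. In this case Problem \ref{P1} has a positive answer in every degree, and much more is true.

\begin{maintheorem}\label{C}
Let $\omega\in\FF(\PP^3,e)$ be a GK foliation with hyperbolic transversal types. Then $\omega$ is a linear pull-back of a foliation in $\PP^2$, or $\omega=x_0x_1x_2x_3\sum\nu_i\,dx_i/x_i$ in suitable coordinates. In particular $T_\omega$ splits.
\end{maintheorem}

From this we get the solution of Problem \ref{P2} for GK foliations, with no smoothness assumption on the curve.

\begin{maintheorem}\label{D}
If the singular scheme of a GK foliation in $\PP^3$ is reduced and irreducible, then it is a line and the foliation is a pencil of planes.
\end{maintheorem}

We do not settle Problem \ref{P2} outside the GK class. Nor do we know whether non-split GK foliations exist in degrees other than four.

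\section{Preliminaries}

\subsection{Kupka and GK singularities}

In local coordinates we put $\vol=dx_1\wedge dx_2\wedge dx_3$ and define a vector field $Z$ by $d\varpi=i_Z\vol$. It has zero divergence and is tangent to the foliation. For a local section $Y$ of $T_\omega$ we define a holomorphic function $m(Y)$, which is $\OO$-linear in $Y$, by
\[
L_Y\varpi=i_Yd\varpi=m(Y)\,\varpi .
\]
The flow of $Y$ preserves $\sing(\omega)$.

Near a Kupka point the foliation is the product of a disc with the foliation of a planar vector field $V$ of nonzero trace, its \emph{transversal type} \cite{Ku}. We normalize the eigenvalues $\lambda,\lambda'$ of $V$ by $\lambda+\lambda'=1$. They are constant along each irreducible curve of $\sing(\omega)$. The singular scheme is reduced at the point if and only if $\lambda\lambda'\neq0$, and the type is hyperbolic if and only if $\lambda\notin\RR$. Writing a tangent field as a combination of $V$ and a field along the disc, we get the following.

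\begin{remark}\label{eig}
If a tangent field $Y$ vanishes at a Kupka point $q$, its linear part acts on the normal space to the singular curve with eigenvalues $m(Y)(q)\lambda$ and $m(Y)(q)\lambda'$.
\end{remark}

Now let $\omega$ be GK and let $p$ be a non-Kupka singular point. The components of $Z$ form a regular sequence at $p$, and $i_Z\varpi=0$. The Koszul complex then provides a vector field $S$ with
\begin{equation}\label{SZ}
\varpi=i_Si_Z\vol,\qquad m(S)=1,\qquad m(Z)=0,\qquad [S,Z]=(1-\dv S)Z .
\end{equation}
The last identity comes from $L_Sd\varpi=d\varpi$. It shows that $S$ preserves the zeros of $Z$, so $S(p)=0$. The fields $S,Z$ are a frame of $T_\omega$. Hence $T_\omega$ is locally free and, by \eqref{seq}, $\sing(\omega)$ is a locally Cohen--Macaulay curve. All this is in \cite{CCGL}; see also \cite{CCF}.

We denote by $\mu_p$ the multiplicity of $p$ as a zero of $Z$, and by $\delta$ the degree of $\sing(\omega)$. From \eqref{seq},
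\begin{equation}\label{chern}
c_1(T_\omega)=4-e,\qquad c_2(T_\omega)=e^2-4e+6-\delta .
\end{equation}

\begin{lemma}\label{count}
If $\omega\in\FF(\PP^3,e)$ is GK, then $\sum_p\mu_p=(e-2)(2\delta-e^2+2e-2)$.
\end{lemma}
\begin{proof}
In $\CC^4$ we have $i_Rd\omega=e\omega$, where $R$ is the radial field. So every tangent field has a unique lift to $\CC^4$ annihilating $d\omega$. In an affine chart this lift is $Y-m(Y)R/e$. We obtain a map of bundles $T_\omega\to\OO(1)^{\oplus4}$. It has rank two at regular points and at Kupka points. At a non-Kupka point its maximal minors generate the ideal of $Z$, by \eqref{SZ}. By the Porteous formula, $\sum\mu_p$ is the coefficient of $t^3$ in $(1+t)^4/c_t(T_\omega)$, and \eqref{chern} gives the result.
\end{proof}

If $\sing(\omega)$ is reduced, the Baum--Bott formula \cite{BB} reads
\begin{equation}\label{BB}
\sum_K\frac{\deg K}{\lambda_K\lambda_K'}=e^2,
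\end{equation}
where $K$ runs over its irreducible components. We will also need a normal form due to Lins Neto, see \cite{CCGL}.

\begin{theorem}[Lins Neto]\label{LN}
Suppose that $p$ is an isolated zero of $Z$ and that $DZ(p)$ is nilpotent. Then the local coordinates and $S$ can be chosen so that $S=\sum w_ix_i\partial/\partial x_i$ with $w_i\in\QQ_{>0}$, the field $Z$ is polynomial, and $[S,Z]=\ell Z$ with $\ell=1-\sum w_i>0$.
\end{theorem}

Such a point is called \emph{quasi-homogeneous}.

\subsection{Binary forms and the null-correlation bundle}

Let $B_k$ be the space of binary forms of degree $k$, so that $\PP^3=\PP(B_3)$. The letters $a,b$ will denote independent linear forms. The group $SL_2$ preserves a symplectic form $\langle\,,\rangle$ on $B_3$ and a nondegenerate symmetric form $(\,,)$ on $B_4$. Each of them pairs $a^ib^j$ only with $a^jb^i$. A quartic $W$ is admissible when it has no repeated factor and $(W,W)\neq0$; an example is $a^4+b^4$.

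The null-correlation bundle $\NN$ of $\langle\,,\rangle$ has fiber $c^\perp/\CC c$ at $[c]$. Its twist has Chern polynomial $c_t(\NN(1))=1+2t+2t^2$. A rank two bundle on $\PP^3$ with a section whose zero scheme is a pair of skew lines is isomorphic to $\NN'(1)$, with $\NN'$ the null-correlation bundle of some symplectic form. Such bundles are stable, and $h^1(\NN'(-1))=1$; see \cite{Ha}.

We have $\wedge^2B_3=B_4\oplus\CC$, and the first projection is the Jacobian $\Jac$. It makes the Grassmannian of lines in $\PP^3$ a double cover of $\PP(B_4)$, and it identifies the isotropic lines with the quadric $(q,q)=0$. A line meets the tangent to $C$ at $a^3$ if and only if $a$ divides its Jacobian.

A quartic $W$ defines a section $s_W$ of $\NN(1)$ by
\begin{equation}\label{sW}
\langle s_W(c),u\rangle=(W,\Jac(c,u)),\qquad u\in c^\perp .
\end{equation}
Write $(W,\Jac(c,u))=\langle Xc,u\rangle$ for all $c,u\in B_3$, so that $s_W(c)=Xc \bmod c$. The endomorphism $X$ is self-adjoint and traceless, and $X^2$ is a nonzero constant times $(W,W)\cdot\mathrm{id}$. Hence, for admissible $W$, the section $s_W$ vanishes exactly on the two skew lines $L_\pm$ given by the eigenspaces of $X$.

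\section{Main Theorem}

Let $\EE$ be the total space of $\NN(1)$, which has dimension five. The group $G=SL_2\times\CC^*$ has dimension four and acts on $\EE$, the second factor by scaling the fibers. We will obtain $\omega_W$ by restricting the foliation by orbits to
\[
M=s_W(\PP^3)\subset\EE .
\]
In general, a restriction of this kind has isolated singularities at the points where the submanifold is tangent to a leaf, and then it cannot be GK. The key fact is that here there are no such points. The mechanism behind it is the one used by Tango \cite{Ta} to construct bundles of low rank.

\begin{lemma}\label{transv}
If $W$ is admissible, then $M$ is transverse to every orbit of $G$.
\end{lemma}
\begin{proof}
Write $\mathfrak g=\mathfrak{sl}_2\oplus\CC\epsilon$, where $\epsilon$ is the Euler field of the fibers. The normal bundle of $M$ is $\NN(1)$. Taking normal components of the fields of the action, we get
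\[
\varphi:\mathfrak g\otimes\OO_{\PP^3}\to\NN(1),\qquad \epsilon\mapsto s_W,\qquad \xi\mapsto s_{\xi W}\quad(\xi\in\mathfrak{sl}_2).
\]
We must show that $\varphi$ is onto. If it is not onto at $[c]$, some $u\in c^\perp\setminus\CC c$ is orthogonal to its image. The quartic $q=\Jac(c,u)$ is nonzero and $(q,q)=0$. By \eqref{sW}, $q$ is orthogonal to $\mathfrak{gl}_2\cdot W$, that is, $W$ is orthogonal to $\mathfrak{gl}_2\cdot q$.

If $q$ has no repeated factor, then $\mathfrak{gl}_2\cdot q$ has dimension four and equals $q^\perp$. So $W$ is proportional to $q$, and $(W,W)=0$. Otherwise $(q,q)=0$ forces $q=a^3b$ or $q=a^4$. Then $\mathfrak{gl}_2\cdot q$ contains $a^4$ and $a^3b$, so $a^2$ divides $W$. Both cases contradict admissibility.
\end{proof}

Next we list the points of $\EE$ with infinite stabilizer. We write $(c,y)$, with $y\in c^\perp/\CC c$, for a point of $\EE$, and we let $h\in\mathfrak{sl}_2$ be given by $ha=a$, $hb=-b$.

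\begin{lemma}\label{orbits}
The orbits of dimension less than four are those in the following table. In each row $\zeta\in\mathfrak g$ vanishes at the given point. The table shows its weights on the normal space to the orbit, and its trace on the tangent space of $\EE$.
\[
\begin{array}{c|l|c|c|c|c}
 &\text{point}&\text{codim}&\zeta&\text{normal weights}&\text{trace}\\ \hline
1&(a^3+b^3,0)&2&\epsilon&1,\ 1&2\\
2&(a^2b,a^3)&2&h-2\epsilon&-4,\,-6&-10\\
3&(a^2b,b^3)&2&h+4\epsilon&-4,\ 6&2\\
4&(a^3,ab^2)&2&h+4\epsilon&-4,\,-6&-10\\
5&(a^2b,0)&3&h-4\epsilon&-2,\,-4,\,-8&-14\\
6&(a^3,a^2b)&3&h+2\epsilon&-2,\,-4,\,-6&-14\\
7&(a^3,0)&4&&&
\end{array}
\]
\end{lemma}
\begin{proof}
There are three orbits of $SL_2$ in $\PP^3$. Over the open one, only the zero vectors have infinite stabilizer.

The isotropy algebra of $[a^2b]$ in $\mathfrak{sl}_2$ is $\CC h$. Its weights on the tangent space of $\PP^3$ are $2,-2,-4$, the last one being normal to the orbit. The fiber of $\NN(1)$ has basis $a^3,b^3$, with weights $2,-4$. Hence only the vectors on these two axes have infinite stabilizer. This gives rows 2, 3 and 5.

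The stabilizer of $[a^3]$ is a Borel subgroup. The weights of $h$ on the tangent space of $\PP^3$ are $-2,-4,-6$, the first one being tangent to $C$. The fiber has basis $a^2b,ab^2$, with weights $-2,-4$. The substitution $b\mapsto b+ta$ sends $ab^2$ to $ab^2+2ta^2b$ modulo $a^3$. So there are three orbits over $C$, which are rows 4, 6 and 7.
\end{proof}

The exterior product of the four vector fields $\xi_1,\dots,\xi_4$ given by a basis of $\mathfrak g$ is a section
\[
\Omega\in H^0(\EE,\wedge^4T_\EE)=H^0(\EE,\Omega^1_\EE\otimes K_\EE^{-1}).
\]
It is integrable, and it vanishes exactly on the orbits of Lemma \ref{orbits}. The bundle $K_\EE^{-1}$ is the pull-back of $\OO(4)\otimes\det\NN(1)=\OO(6)$. Since $\mathfrak g$ is unimodular, in the trivialization given by a local volume form we have
\begin{equation}\label{div}
i_\xi d\Omega=(\dv\xi)\,\Omega\qquad\text{for all }\xi\in\mathfrak g .
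\end{equation}

\begin{definition}
We set $\omega_W=s_W^*\Omega\in H^0(\Omega^1_{\PP^3}(6))$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{A}]
Write $\omega=\omega_W$ and identify $\PP^3$ with $M$.

\emph{The tangent sheaf.} By Lemma \ref{transv}, $\mathcal A=\ker\varphi$ is a bundle of rank two, and its sections give vector fields tangent to $M$. Complete a local frame $X_1,X_2$ of $\mathcal A$ to a frame of $\mathfrak g\otimes\OO$. The two added elements map to a frame of the normal bundle of $M$, so $\omega$ is a unit times $i_{X_1}i_{X_2}\vol$. By transversality, $X_1$ and $X_2$ are dependent exactly where $M$ meets the orbits of Lemma \ref{orbits}, and this locus has codimension at least two. Therefore $\omega\in\FF(\PP^3,6)$ and $T_\omega=\mathcal A$:
\[
0\to T_\omega\to\OO_{\PP^3}^{\oplus4}\to\NN(1)\to0 .
\]
So $T_\omega^\vee$ is globally generated, with $c_1=c_2=2$. A general section vanishes on a smooth curve of degree two with canonical bundle $\OO(-2)$, that is, on two skew lines. This proves i). By \eqref{chern}, $\delta=16$.

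\emph{The singularities.} Let $p\in M$ lie on one of the orbits 1--4. Its isotropy algebra is $\CC\zeta$, and $\zeta$ generates a $\CC^*$. Choose a two-dimensional slice to the orbit on which $\zeta$ acts linearly. The action of $G$ identifies a neighborhood of $p$ in $\EE$ with the product of this slice and a three-dimensional ball. The foliation by orbits is then the pull-back of the linear foliation of $\zeta$ on the slice. By Lemma \ref{transv} the projection of $M$ to the slice is a submersion at $p$. The two normal weights and their sum are nonzero, so $p$ is a Kupka point at which $\sing(\omega)$ is reduced.

By transversality $M$ misses orbit 7, and it meets orbits 5 and 6 in finitely many points. Let $p$ be one of these. A local section $\sum f_i\xi_i$ of $\mathcal A$ with value $\zeta$ at $p$ gives a tangent field $Y$. Restricting \eqref{div} to $M$ we get $m(Y)=\sum f_i\dv\xi_i$, so $m(Y)(p)=-14$. Since $i_Yd\varpi=m(Y)\varpi$, every zero of $d\varpi$ near $p$ is a non-Kupka singular point. These are finite in number, so $\omega$ is GK. The curve $\sing(\omega)$ is locally Cohen--Macaulay and generically reduced, hence reduced.

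\emph{The components.} Orbit 1 gives the lines $L_\pm$, and orbit 4 gives $C$. At $c=a^2b$ the vector $s_W(c)$ lies on the axis $a^3$ if and only if $\langle s_W(c),a^3\rangle=0$. By \eqref{sW} this means $(W,a^4)=0$, that is, $a$ divides $W$. So orbit 2 gives the lines $T_1,\dots,T_4$. Each $T_i$ is isotropic for both $\langle\,,\rangle$ and $\langle X\cdot,\cdot\rangle$. Hence it is invariant under $X$ and meets $L_+$ and $L_-$. No other line meets all the $T_i$, because at most two lines have Jacobian proportional to $W$.

In the same way, orbit 3 gives the curve $\Gamma$ of the cubics $a^2b$ with $(W,ab^3)=0$. As $W$ has no repeated factor, this equation determines $[a]$ from $[b]$. So $\Gamma$ is irreducible, and its degree is $16-3-4-2=7$.
\end{proof}

\begin{remark}\label{twelve}
The transversal types are linear. The ratio of eigenvalues is $1:1$ along $L_\pm$, it is $2:3$ along $C$ and the $T_i$, and it is $-2:3$ along $\Gamma$. As a check, \eqref{BB} reads $2\cdot4+7\cdot\frac{25}{6}-7\cdot\frac16=36$. There are twelve non-Kupka points: the points $p_i=C\cap T_i$ come from orbit 6, and the points $q_i^\pm=T_i\cap L_\pm$ come from orbit 5. The lines $L_\pm$ do not meet $C$. All leaves are algebraic, since the orbits of $G$ are.
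\end{remark}

\section{Applications}

We begin with the singular scheme.

\begin{corollary}\label{notacm}
The reduced curve $\sing(\omega_W)$, in which the Kupka points are dense, is not aCM. In fact $h^1(\JJ(4))=1$.
\end{corollary}
\begin{proof}
Twist \eqref{seq} by $\OO(-2)$. The groups $H^1(T_{\PP^3}(-2))$ and $H^2(T_{\PP^3}(-2))$ vanish, so $H^1(\JJ(4))\simeq H^2(\NN'(-3))\simeq H^1(\NN'(-1))^\vee\simeq\CC$.
\end{proof}

\begin{remark}\label{gap}
Let us compare this with \cite{CMQ}, in its arXiv version. There, $J$ is the homogeneous ideal generated by the coefficients of $\omega$, $I$ is the ideal of unfoldings, and $K$ is the Kupka ideal. One has $J\subset I\subset K$, and $I$ is saturated \cite[Proposition 3.1]{CMQ}. For $\omega_W$, the elements of $K$ vanish on all of $\sing(\omega_W)$. Hence $I=K$ is the radical ideal of this curve, and the non-Kupka scheme is empty.

So $\omega_W$ is a counterexample to three statements of \cite{CMQ}: the main theorem as formulated in the introduction, the vanishing of $H^1_*$ for the sheaf of $I$, and the splitting theorem for GK foliations with $K=\sqrt K$. The proof of the vanishing deduces that a 1-form is divisible by $x_i$, modulo the kernel of $\Omega^1_S\to D(\omega)^\vee$, from the divisibility of its image. This would follow if that map were onto, which is not shown. On the other hand $J$ is not saturated for $\omega_W$, since $H^1(T_{\omega_W})\neq0$. Our example therefore says nothing about the formulations which assume $J=\sqrt J$ as homogeneous ideals.
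\end{remark}

We now turn to Theorem \ref{B}. Fix an admissible $W$ and an analytic arc in $\FF(\PP^3,6)$ through $\omega=\omega_W$. In the next three lemmas $\omega'$ is a member of this arc sufficiently close to $\omega$. The first one follows the ideas used in \cite{CCGL} for the stability of quasi-homogeneous points.

\begin{lemma}\label{persist}
The curve $\sing(\omega')$ has irreducible components $C',T_i',L_\pm',\Gamma'$ with the same degrees and incidences as those of $\sing(\omega)$. After a projective transformation close to the identity, $C',T_i',L'_\pm$ are the corresponding curves of $\omega_{W'}$, for some admissible $W'$ close to $W$.
\end{lemma}
\begin{proof}
Let $p$ be one of the twelve non-Kupka points, and let $Y=\sum f_i\xi_i$ be the tangent field used in the proof of Theorem \ref{A}. Its linear part differs from that of $\zeta$ by a map with values in the tangent space of the orbit. Also, $T_pM$ maps isomorphically to the normal space of the orbit. So by rows 5 and 6 of Lemma \ref{orbits}, $DY(p)$ has three distinct negative eigenvalues. Choose a small ball around $p$ on which the real flow of $Y$ is a strict contraction, entering transversally through the boundary.

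Write $Y=fS+gZ$. The division that produces \eqref{SZ} can be done with a parameter, so $T_{\omega'}$ has a frame $S',Z'$ close to $S,Z$. Then $Y'=fS'+gZ'$ is tangent to $\omega'$, and its flow contracts the ball to a single point $p'$. The set $\sing(\omega')$ is invariant under this flow. Inside the ball it is therefore the cone, with vertex $p'$, over its intersection with the boundary.

Outside the balls, $\sing(\omega')$ is a smooth curve isotopic and close to $\sing(\omega)$. Indeed, the restriction of $\varpi'$ to a small transversal disc has one simple zero. The restriction of $d\varpi'$ does not vanish there, so integrability forces $\varpi'$ itself to vanish at that point. This proves the first assertion.

The cubic $C'$ is close to $C$, so it is a twisted cubic. The tangent lines of $C'$ and $T_i'$ at $p_i'$ are eigenlines of $DY'(p_i')$, and both are close to the same eigenline of $DY(p_i)$. Hence they coincide. We may thus assume that $C'=C$ and that the $T_i'$ are the tangent lines given by a quartic $W'$ close to $W$. The lines $L'_\pm$ meet all of them, so they are the two lines of $\omega_{W'}$.
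\end{proof}

Take coordinates $(x,y)=(x_0,x_1,y_0,y_1)$ with $L_+'=\{x=0\}$ and $L_-'=\{y=0\}$. Put
\[
E=x_0\frac{\partial}{\partial x_0}+x_1\frac{\partial}{\partial x_1},\qquad
\theta_x=x_0dx_1-x_1dx_0,\qquad \theta_y=y_0dy_1-y_1dy_0 .
\]
Let $w_+(y)$ and $w_-(x)$ be the quartics which vanish where the $T_i'$ meet $L_+'$ and $L_-'$. They have simple roots, since the $T_i'$ are pairwise disjoint.

\begin{lemma}\label{radial}
We have $\omega'=\alpha+\beta+\gamma$, where $\alpha,\beta,\gamma$ have weights $2,3,4$ under $L_E$, and
\[
\alpha=k_+w_+(y)\,\theta_x+g_+\theta_y,\qquad \gamma=k_-w_-(x)\,\theta_y+g_-\theta_x ,
\]
with $k_\pm\in\CC^*$ and $g_\pm$ of bidegree $(2,2)$. The same holds for $\omega_{W'}$.
\end{lemma}
\begin{proof}
The general point of $L=L'_+$ is a Kupka point. So $\omega'$ has no terms of weight $0$ or $1$, and its linear part along $L$ is $\sum m_{jk}(y)x_jdx_k$, where the $m_{jk}$ are quartics, not all zero. Each $q=T_i'\cap L$ is a singular point of $\sing(\omega')$. Hence $S'$ and $Z'$ vanish at $q$, and so does the 1-jet of $\varpi'$. It follows that the linear part is $w_+(y)\,i_A(dx_0\wedge dx_1)$, for a linear vector field $A\neq0$ in the variables $x$ with constant coefficients.

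Let $z$ be a coordinate on $L$ centered at $q$. Near $q$, choose a frame $Y_1,Y_2$ of $T_{\omega'}$ with $Y_1|_L=0$ and $Y_2|_L=u(z)\partial/\partial z$; here $u(0)=0$. Let $A_z$ be the normal linear part of $Y_1$ along $L$. Up to a unit, $u(z)A_z=w_+A$. As $w_+$ has a simple zero at $q$, the field $A_0$ is a nonzero multiple of $A$. Now $Y_1$ is tangent to $T_i'$, so the direction of $T_i'$ is an eigenline of $A$. This direction is given by the point $T_i'\cap L_-'$. Thus $A$ has four distinct eigenlines, and it is a multiple of $E$.

Each weight component of $\omega'$ is killed by $i_R$, so $\alpha$ has the stated form. The same argument along $L_-'$ removes the weights $5$ and $6$ and gives $\gamma$. The proof applies equally to $\omega_{W'}$.
\end{proof}

\begin{lemma}\label{unique}
The foliation $\omega'$ is projectively equivalent to $\omega_{W'}$.
\end{lemma}
\begin{proof}
We first establish some facts which hold for both forms. The polynomial $f=i_E\beta$ has bidegree $(3,3)$. It is the contraction of the form with $E$, so it vanishes on the singular set. It is nonzero for $\omega$, because $H^0(T_\omega)=0$, and hence it is nonzero for nearby forms.

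Consider the projection $\pi:\PP^3\dashrightarrow\PP^1\times\PP^1$ given by $([x],[y])$. On $C$ it is defined by two different pencils of cubics without base points. So it maps $C$ birationally onto a curve $D$ of bidegree $(3,3)$. Therefore $f$ is the irreducible equation of $D$, and we scale the two forms so that they have the same $f$.

Contracting the integrability condition with $E$ and separating weights, we get
\begin{equation}\label{MC}
f\,d\alpha-df\wedge\alpha=\alpha\wedge\beta,\quad\
f\,d\gamma-df\wedge\gamma=\beta\wedge\gamma,\quad\
f\,d\beta-df\wedge\beta=2\,\alpha\wedge\gamma .
\end{equation}
If $\alpha\wedge\gamma$ were zero, $\beta/f$ would be closed, hence a constant multiple of $df/f$. This is incompatible with $i_R\beta=0$ and $i_E\beta=f$. So $\alpha\wedge\gamma\neq0$.

The irreducible singular curve of degree $7$ lies in $\{f=0\}$ and is not a fiber of $\pi$, so it dominates $D$. Hence, for a general point $(x,y)$ of $\{f=0\}$, there are two different values $t\in\CC^*$ for which $(tx,y)$ is singular, one on this curve and one on $C$. For both of them $\alpha+t\beta+t^2\gamma$ vanishes at $(x,y)$. It follows that $\alpha,\beta,\gamma$ are proportional along $\{f=0\}$. By \eqref{MC}, $f$ divides $df\wedge\alpha$ and $df\wedge\gamma$.

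Now write $\omega_{W'}=\alpha+\beta+\gamma$ and $\omega'=\alpha'+\beta'+\gamma'$. By Lemma \ref{radial} there is $\kappa\in\CC^*$ with $\alpha'-\kappa\alpha=g\,\theta_y$, where $g$ has bidegree $(2,2)$. Then $f$ divides $g\,\partial f/\partial x_j$ for $j=0,1$, so $g=0$. Likewise $\gamma'=\kappa'\gamma$. The first two equations of \eqref{MC} give $\alpha\wedge(\beta'-\beta)=\gamma\wedge(\beta'-\beta)=0$, whence $\beta'=\beta$. The third one gives $\kappa\kappa'=1$. So $\omega'$ is proportional to the pull-back of $\omega_{W'}$ by $(x,y)\mapsto(\kappa^{-1}x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The set $\WW$ is constructible and irreducible. A member of $\WW$ determines, and is determined by, a twisted cubic with four points on it. So $\dim\WW=12+4=16$. Suppose that $\omega_W$ lay in the closure of $\FF(\PP^3,6)\setminus\WW$. Then there would be an analytic arc through $\omega_W$ with all its other points outside $\WW$, against Lemma \ref{unique}. Hence $\WW$ is open in $\FF(\PP^3,6)$, and its closure is an irreducible component.
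\end{proof}

\section{Splitting for hyperbolic transversal types}

Until the end of the proof of Theorem \ref{C}, $\omega\in\FF(\PP^3,e)$ is a GK foliation with hyperbolic transversal types. Thus $\sing(\omega)$ is reduced, and by Poincar\'e's theorem the transversal types are linearizable. Also $e\geq3$, since a foliation with $e=2$ is a pencil of planes.

We call a singular point \emph{logarithmic} if, in suitable local coordinates, the foliation is given by $\sum_{i=1}^3\nu_i\,dx_i/x_i$ with $\nu_1\nu_2\nu_3\neq0$. The three axes are then singular, so $\nu_i/\nu_j\notin\RR$ for $i\neq j$.

\begin{lemma}\label{local}
Every non-Kupka singular point $p$ of $\omega$ is quasi-homogeneous or logarithmic.
\end{lemma}
\begin{proof}
Let $S_1,Z_1$ be the linear parts of $S,Z$ at $p$, and assume that $Z_1$ is not nilpotent. By \eqref{SZ}, $S_1$ commutes with $Z_1$ and has trace $1$.

Along a parameterized branch of $\sing(\omega)$ at $p$ there is a relation $c_1(t)S+c_2(t)Z=0$ with $(c_1(0),c_2(0))\neq0$. The matrix $B=c_1(0)S_1+c_2(0)Z_1$ kills the tangent line of the branch. By Remark \ref{eig} and continuity, two of its eigenvalues are $c_1(0)\lambda$ and $c_1(0)\lambda'$. If $c_1(0)=0$, the traceless matrix $Z_1$ would be nilpotent. So we may take $c_1(0)=1$, and then $B$ has the distinct eigenvalues $\lambda,\lambda',0$. Fix one branch, and choose coordinates with $B=\diag(\lambda,\lambda',0)$. Then $Z_1=\diag(z_1,z_2,z_3)$.

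Suppose that $z_3=0$. Then $S_1$ and $Z_1$ span the matrices $\diag(*,*,0)$, so some $Y=S+cZ$ has linear part $\diag(1,0,0)$. This field has a smooth invariant curve $\sigma$ tangent to the first axis, on which $Y=t\,\partial/\partial t$. If $\varpi(\sigma(t))=t^n\varpi_0+\cdots$ for a covector $\varpi_0\neq0$, the equation $L_Y\varpi=\varpi$ gives $n\varpi_0+\varpi_0\circ DY(p)=\varpi_0$, so $n\leq1$. This is impossible, because $\varpi=i_Si_Z\vol$ vanishes to order at least two. Hence $\sigma$ is a branch of $\sing(\omega)$. Its matrix $B$ has rank two, has the form $\diag(*,*,0)$, and kills the first axis. This is absurd.

So $z_3\neq0$. The numbers $\lambda,\lambda'$ and $1=\lambda+\lambda'$ lie in an open half-plane bounded by a line through $0$. Take a small generic $c$ such that the argument of $cz_3$ is close to $0$. The eigenvalues of $B+cZ_1$ then lie in that half-plane and are independent over $\QQ$. By Poincar\'e's theorem the corresponding combination $Y$ of $S$ and $Z$ is linear and diagonal in suitable coordinates. Write $\varpi=\sum g_i\,dx_i/x_i$. The ratios of the $g_i$ are meromorphic first integrals of $Y$, hence constant. No $g_i$ is zero, since all tangent fields vanish at $p$. So $p$ is logarithmic.
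\end{proof}

We need an index formula of Camacho--Sad type. Let $K$ be an irreducible component of $\sing(\omega)$, with eigenvalues $\lambda,\lambda'$, and put $\tau=-\lambda/\lambda'\notin\RR$. Near a Kupka point of $K$, or near a branch of $K$ at a logarithmic point, the foliation is given by
\begin{equation}\label{logform}
\frac{dx}{x}+\tau\frac{dy}{y}+\rho\frac{dz}{z},\qquad K=\{x=y=0\},
\end{equation}
where $\rho=0$ at Kupka points. The covectors $dx$ and $dy$ span two line bundles $\Lambda,\Lambda'$ on the normalization of $K$, away from the quasi-homogeneous points.

A branch $b$ of $K$ at a quasi-homogeneous point is an orbit of $S$. It has a parameter $t$ with $S=w_b\,t\,\partial/\partial t$ and $w_b\in\QQ_{>0}$. Along $b$ we choose frames of $\Lambda,\Lambda'$ which are eigenvectors of $L_S$ and whose exterior product is $d\varpi$. Their weights $s_b,s_b'$ are rational, and $s_b+s_b'=1$. We extend $\Lambda,\Lambda'$ across $t=0$ by means of these frames, and define the rational numbers
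\[
n_K=\deg\Lambda+\sum_b\frac{s_b}{w_b},\qquad n'_K=\deg\Lambda'+\sum_b\frac{s'_b}{w_b}.
\]

\begin{lemma}\label{index}
We have $n_K+\tau n_K'=\sum\rho$, the sum being over the branches of $K$ at logarithmic points. If there are no such branches, then $e\deg K=\sum_b1/w_b$.
\end{lemma}
\begin{proof}
Take nonzero meromorphic sections $\phi,\phi'$ of $\Lambda,\Lambda'$. The expression $L_Y\phi/\phi+\tau L_Y\phi'/\phi'$ is $\OO$-linear in the tangent field $Y$. It vanishes on the transversal field $V$, because $\lambda+\tau\lambda'=0$. So it defines a meromorphic 1-form on the normalization of $K$. Let $u,u'$ be the coefficients of $\phi,\phi'$ in the frames above. The 1-form is $du/u+\tau\,du'/u'$ plus a correction term. This term is $-\rho\,dz/z$ in the situation \eqref{logform}, and it is $(s_b+\tau s_b')\,dt/(w_bt)$ on a branch $b$. The residue theorem gives the first claim.

Without logarithmic points we get $n_K=n_K'=0$, as $\tau\notin\RR$. Moreover $d\varpi$ then trivializes $\Lambda\otimes\Lambda'\otimes\OO(e)$, so $n_K+n_K'=\sum_b1/w_b-e\deg K$.
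\end{proof}

\begin{proposition}\label{qh}
If $\omega$ has no logarithmic point, then it is a linear pull-back.
\end{proposition}
\begin{proof}
Let $p$ be a quasi-homogeneous point, in the polynomial form of Theorem \ref{LN}. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the weights $w_i$, so that $\ell+\sigma_1=1$. Consider the zeros of $S-Z$ in $\CC^3$. At the origin its Jacobian determinant is $\sigma_3$, since $DZ(0)$ is strictly triangular with respect to the weights. The other zeros lie on the branches $b$ of the singular set. On $b$ the field $Z$ is a nonzero multiple of $t^{1+\ell/w_b}\partial/\partial t$, so $b$ contains $\ell/w_b$ of them. By Remark \ref{eig}, the eigenvalues of $S-Z$ at each of these are $-\ell,\lambda_b,\lambda'_b$.

The leading weighted forms of the components of $S-Z$ are the components of $-Z$. They have weights $u_i=\ell+w_i>w_i$, and their only common zero is the origin. So the weighted theorems of B\'ezout and Euler--Jacobi apply, see \cite{CDS}: the number of zeros of $S-Z$ is $u_1u_2u_3/\sigma_3=\mu_p$, and the inverses of the Jacobian determinants at the zeros add up to $0$. These two facts give
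\[
\sum_{b\ni p}\frac1{w_b}=\frac{\ell+\sigma_2}{\sigma_3},\qquad
\sum_{b\ni p}\frac1{w_b\lambda_b\lambda_b'}=\frac1{\sigma_3}.
\]
We add over all the points $p$, and use Lemma \ref{index} and \eqref{BB}:
\[
e\delta=\sum_p\frac{\ell+\sigma_2}{\sigma_3},\qquad e^3=\sum_p\frac1{\sigma_3}.
\]
In particular there is at least one point $p$.

Put $r=1-2/e>0$. Lemma \ref{count} says that $\sum\mu_p=r\big(2e\delta-\frac{1+r^2}{2}e^3\big)$. Substituting the last two formulas, we obtain
\begin{equation}\label{psi}
\sum_p\frac{\Psi_p}{\sigma_3}=0,\qquad\text{where}\quad
\Psi_p=u_1u_2u_3-r\Big(2(\ell+\sigma_2)-\frac{1+r^2}{2}\Big).
\end{equation}
From $u_i=1-w_j-w_k$ one gets $4(\ell+\sigma_2)=1-\sum u_i^2+2\sum_{i<j}u_iu_j$. With $v_i=r-u_i$ this turns $\Psi_p$ into
\[
\Psi_p=\frac r2\,(v_1^2+v_2^2+v_3^2)-v_1v_2v_3 .
\]
Note that $v_i<r$. If $v_1v_2v_3>0$, we may assume $0<v_3<r$, and then $v_1v_2v_3<\frac r2(v_1^2+v_2^2)$. So in all cases $\Psi_p\geq0$, with equality only if $v_1=v_2=v_3=0$. By \eqref{psi} equality holds, and therefore $w_1=w_2=w_3=1/e$.

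Since $L_S\varpi=\varpi$, the form $\varpi$ vanishes to order $e-1$ at $p$. Write $\omega=\sum A_idx_i$ with $p=(1:0:0:0)$. The polynomials $A_1,A_2,A_3$ have degree $e-1$, so they do not involve $x_0$. The relation $\sum x_iA_i=0$ then gives $A_0=0$.
\end{proof}

For the remaining case we combine several known ideas: the gluing of separatrices of Cano and Cerveau \cite{CC}, the use of intersection numbers to prove that separatrices are algebraic, as in \cite{Pe}, and a Lefschetz argument in the spirit of Nori \cite{No}. The final extension step is as in Cerveau's theorem on foliations with simple singularities \cite{Ce2}.

\begin{proposition}\label{log}
If $\omega$ has a logarithmic point, then $\omega/F$ is closed for some reduced homogeneous polynomial $F$ of degree $e$.
\end{proposition}
\begin{proof}
\emph{Step 1: a separatrix containing a positive curve.} Let $\widetilde\PP\to\PP^3$ be the weighted blow-up of the quasi-homogeneous points, with the weights of $S$. It is a projective variety. Near the exceptional divisors, the foliation is locally a finite cyclic quotient of the product of a planar foliation and a disc. Through each point of the strict transform of $\sing(\omega)$ there pass two or three germs of invariant surfaces. By continuation along this curve, their normalizations glue into finitely many germs of normal surfaces with quotient singularities. Each such germ $U$ is a neighborhood of a connected compact curve $\bigcup\Sigma_j$ lying over $\sing(\omega)$.

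Near each point of $\bigcup\Sigma_j$ the foliation is defined by a closed logarithmic form with residue $1$ along $U$. This form is unique, because a hyperbolic singularity has no nonconstant meromorphic first integral. So these forms glue to a closed form $\eta$ defined along $U$. Let $\tau_j\notin\RR$ be its residue along the other separatrix through $\Sigma_j$.

Apply Lemma \ref{index} to the image $K$ of $\Sigma_j$, with the eigenvalues ordered so that $U=\{x=0\}$. Along a branch $b$, the chosen frame of $\Lambda'$ is $t^{s_b'/w_b}$ times a frame in the orbifold chart of $\widetilde\PP$. Hence $-n_K'$ is the rational degree of the normal bundle of $\Sigma_j$ in $U$, and the lemma says that
\[
\Big(\sum_k\tau_k\Sigma_k\Big)\cdot\Sigma_j=n_K\in\QQ .
\]
So the vector $(\operatorname{Im}\tau_k)$ is in the kernel of the intersection matrix of the curves $\Sigma_k$.

Let $\nu_1,\nu_2,\nu_3$ be the residues at a logarithmic point. The product of the six numbers $\operatorname{Im}(\nu_j/\nu_i)$, $i\neq j$, is negative. So after renumbering, $\operatorname{Im}(\nu_2/\nu_1)$ and $\operatorname{Im}(\nu_3/\nu_1)$ have opposite signs. From now on $U$ is the germ containing $\{x_1=0\}$. Its intersection matrix has a kernel vector with entries of both signs. By the Perron--Frobenius theorem, the largest eigenvalue of this matrix is simple and has a positive eigenvector. This eigenvalue is therefore positive. So there is an effective Cartier divisor $P$ on $U$, with support $\bigcup\Sigma_j$, such that $P\cdot\Sigma_j>0$ for all $j$.

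\emph{Step 2: this separatrix is algebraic.} For an ample line bundle $\mathcal H$ on $\widetilde\PP$ we have
\[
h^0(U,\mathcal H^n)\leq\sum_{k\geq0}h^0\big(P,\mathcal H^n(-kP)|_P\big)=O(n^2),
\]
since only $O(n)$ terms are nonzero and each of them is $O(n)$. So the Zariski closure of the image of $U$ is a surface. Let $\overline U$ be its normalization. Different points of $\bigcup\Sigma_j$ correspond to different germs of surfaces in $\widetilde\PP$. Hence, after shrinking, $U$ is an open subset of $\overline U$. The divisor $P$ is nef and big on $\overline U$.

\emph{Step 3: continuation of $\eta$.} Take $n$ such that $|nP|$ is birational. Let $U^\circ\subset\overline U$ be a smooth dense Zariski open set which is embedded by $|nP|$, and which is also embedded in $\PP^3$ as part of a leaf. By the Lefschetz theorem for quasi-projective varieties \cite{GM}, the map $\pi_1(P'\cap U^\circ)\to\pi_1(U^\circ)$ is onto for a general $P'\in|nP|$. We can choose $P'$ so close to $nP$ that $P'\subset U$. A closed form defining the foliation is locally the pull-back of a form on a transversal, so $\eta$ can be continued along every path in $U^\circ$. Since $\eta$ is single valued along $P'$, it is single valued along $U^\circ$.

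Let $\Sigma\subset\PP^3$ be a general plane section of the image of $\overline U$. Then $\eta$ is defined near $\Sigma$, except at finitely many points. It extends to those which are regular for $\omega$. The others are Kupka points, at which each branch of $\Sigma$ lies in a separatrix. Along such a branch $\eta$ is invariant under the hyperbolic holonomy, so it is a constant multiple of the form \eqref{logform}.

\emph{Step 4: extension.} We have shown that, near each point of $\Sigma$, the quotient $g=\omega/\eta$ is a holomorphic section of $\OO(e)$ with reduced zeros, well defined up to a constant factor. For a general linear form $x_0$, the 1-form $d\log(g/x_0^e)$ is thus meromorphic in a neighborhood of $\Sigma$. Every meromorphic function on a connected neighborhood of a curve in $\PP^3$ is rational \cite{HM}, so this closed 1-form is rational. All its polar components meet $\Sigma$. Hence its poles are simple and have residue $1$, except for the residue $-e$ along $\{x_0=0\}$. It is therefore equal to $d\log(F/x_0^e)$ with $F$ reduced of degree $e$, and $\omega/F$ is closed.
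\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{qh} we may assume that there is a logarithmic point. By Proposition \ref{log},
\[
\omega=F\sum_{i=1}^k\nu_i\frac{df_i}{f_i},\qquad F=f_1\cdots f_k,\qquad\nu_i\neq0,
\]
where the $f_i$ are irreducible, of degrees $d_1\geq\dots\geq d_k$. At a Kupka point $\omega/F$ is a constant multiple of \eqref{logform}. Its two residues are different, so two different $f_i$ vanish there. Likewise three of them vanish at a logarithmic point, and $k\geq3$.

The polynomials $F/f_i$ thus vanish on the reduced scheme $\sing(\omega)$. So near any point there are vector fields $X_i$ with $\omega(X_i)=F/f_i$, that is, $\sum_j\nu_jX_i(f_j)/f_j=1/f_i$. This gives $X_i(f_j)\equiv0 \bmod f_j$ for $j\neq i$, and $\nu_iX_i(f_i)\equiv1\bmod f_i$. Hence the $f_i$ which vanish at a given point have independent differentials there, and $\{F=0\}$ has simple normal crossings.

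The form $\omega/F$ is then a section of $\Omega^1_{\PP^3}(\log F)$. It has no zeros on $\{F=0\}$, because its residues are nonzero. It has no other zeros, because $\sing(\omega)\subset\{F=0\}$. So the third Chern class of this bundle vanishes. That class is the coefficient of $t^3$ in
\[
\frac{(1-t)^4}{\prod_i(1-d_it)}=\frac{(1-t)^2}{1-d_1t}\cdot\frac{1-t}{1-d_2t}\cdot\frac{1-t}{1-d_3t}\cdot\prod_{i\geq4}\frac1{1-d_it}.
\]
If $d_1>1$, all the factors have nonnegative coefficients, and the coefficient of $t^3$ in the first one is $d_1(d_1-1)^2>0$. So all $d_i=1$, and then $k$ is $3$ or $4$. For $k=3$ we get a linear pull-back, and for $k=4$ we get the second form in the statement. Finally, $T_\omega\simeq\OO(1)\oplus\OO(3-e)$ for a linear pull-back, and $T_\omega\simeq\OO\oplus\OO$ in the last case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\omega\in\FF(\PP^3,e)$ be GK, with $\sing(\omega)$ reduced and irreducible of degree $\delta$. Suppose that $e\geq3$. By Lemma \ref{count},
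\[
\delta\geq\frac{e^2-2e+2}{2}>\frac{e^2}{4}.
\]
By \eqref{BB} we get $\lambda(1-\lambda)=\delta/e^2>1/4$, so $\lambda\notin\RR$. Theorem \ref{C} applies and shows that $\sing(\omega)$ is a union of lines. Then $\delta=1$, which contradicts the inequality above. Hence $e=2$, and $\omega$ is a pencil of planes.
\end{proof}

\end{document}
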